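\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gone}{\mathsf{G}_1}
\newcommand{\Gfin}{\mathsf{G}_{\mathrm{fin}}}
\newcommand{\Sone}{\mathsf{S}_1}
\newcommand{\Sfin}{\mathsf{S}_{\mathrm{fin}}}

\title{A short proof of the product theorems for selective games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{topological games, selection principles, dominating families, products}
\subjclass[2020]{Primary 91A44; Secondary 54B10, 54D20}

\begin{document}

\begin{abstract}
We derive the product theorems of Dias and Scheepers, for singleton and for finite selections, from one elementary observation on playing two games at the same time. We also answer one of their questions.
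\end{abstract}

\maketitle

\section*{Introduction}

The point-open game of Galvin \cite{galvin} and Telg\'arsky \cite{telg1}, the neighborhood game of Gruenhage \cite{gruen} and the point-picking game of Berner and Juh\'asz \cite{berner} are all instances of a game $\G(P,Q)$ that Dias and Scheepers \cite{ds} associate with a pair of binary relations. Their main theorem concerns four properties of such a pair, listed here from the strongest to the weakest:
\begin{itemize}
\item[$\mathsf E_1$:] TWO can force a win in the selection game of the pair;
\item[$\mathsf E_2$:] ONE cannot force a win in that game;
\item[$\mathsf E_3$:] the corresponding selection principle holds;
\item[$\mathsf E_4$:] the corresponding Lindel\"of property holds.
\end{itemize}
It asserts that multiplying by a pair with property $\mathsf E_1$ preserves each of $\mathsf E_1$, $\mathsf E_3$ and $\mathsf E_4$. For singleton selections this holds for arbitrary relations \cite[Propositions 4.4 and 4.5]{ds}, and for finite selections it holds when one factor carries a suitable order \cite[Proposition 5.3]{ds}.

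In \cite{ds} each of these six statements requires its own construction: moves are indexed by finite sequences of integers, or by pairs of such sequences, and a branch is then traced through the resulting tree of plays. We prove all six, under the same hypotheses, without these trees. The idea is to forget the order in which the moves were made. If ONE has winning strategies $\sigma$ and $\sigma'$ in two games, she simply plays, sooner or later, \emph{every} pair $(\sigma(s),\sigma'(s'))$ in which $s$ and $s'$ are finite sequences of earlier answers of TWO. Any two targets, one from each game, then get dominated in one and the same inning, even if TWO gives countably many answers at a time (Proposition \ref{joint}). Each of the six statements follows by running a single play against this strategy.

The ingredients have a history. The closest precedent is the characterization of the open-open game by clubs of countable sets, due to Daniels, Kunen and Zhou, who used it to treat products \cite[Theorem 1.6 and Corollary 1.7]{dkz}. Lemma \ref{key} below is the version for relations of the condition in their theorem; similar reasoning appears in \cite{direct} and \cite{ad}. Applying a strategy to all subsequences of a play goes back to Gruenhage \cite[Theorem 3.9]{gruen}. For a single game, Proposition \ref{joint} is essentially \cite[Proposition 7.2]{ds}, which generalizes a theorem of Telg\'arsky \cite[Theorem 5.1]{telg2} and is not used for products in \cite{ds}. Aurichi and Dias \cite{ad} used Telg\'arsky's theorem to show that a regular space on which TWO wins the Menger game is Alster, hence productively Lindel\"of. Our contribution is the simultaneous form of these facts for arbitrary relations, and the reduction of both product theorems to it. None of the results just mentioned is assumed in the proofs.

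Sections 1 and 2 contain the definitions and the part of Galvin's duality that we need. The observation on simultaneous games is proved in Section 3, and it is applied to singleton selections in Section 4 and to finite selections in Section 5. In Section 6, which is independent of the preceding proofs, we show that $\mathsf E_2$ cannot be added to the theorem on singleton selections. This answers \cite[Problem 9.1]{ds}.

\section{Notation and terminology}

Finite sets count as countable. We write ${}^{<\omega}W$ for the set of finite sequences of elements of $W$, and $[W]^{<\aleph_0}$ for the set of finite subsets of $W$. If $Z$ is a set of ordered pairs, $\pi[Z]$ and $\pi'[Z]$ are its sets of first and of second coordinates. All games have one inning for each $n\in\omega$, and in each inning ONE moves first.

\begin{defin}
Let $\mathcal A$ and $\mathcal B$ be families of sets.
\begin{itemize}
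\item[$\cdot$] \emph{$(\mathcal A,\mathcal B)$-Lindel\"of} means that each member of $\mathcal A$ includes a countable member of $\mathcal B$.
\item[$\cdot$] $\Sone(\mathcal A,\mathcal B)$ means that, given $Z_n\in\mathcal A$ for $n\in\omega$, one can choose $z_n\in Z_n$ so that $\{z_n:n\in\omega\}\in\mathcal B$.
\item[$\cdot$] In the game $\Gone(\mathcal A,\mathcal B)$, ONE plays $Z_n\in\mathcal A$ and TWO answers with $z_n\in Z_n$. TWO wins exactly when $\{z_n:n\in\omega\}\in\mathcal B$.
\end{itemize}
For $\Sfin(\mathcal A,\mathcal B)$ and $\Gfin(\mathcal A,\mathcal B)$, finite sets $F_n\subseteq Z_n$ are chosen instead, and the requirement is that $\bigcup_{n\in\omega}F_n\in\mathcal B$.
\end{defin}

\section{Relations and their games}

The following notions are those of \cite{ds}.

\begin{defin}
A \emph{relation} is a triple $P=(A,B,R)$ in which $A\ne\emptyset$, $R\subseteq A\times B$, and for each $a\in A$ some $b\in B$ satisfies $aRb$. When $aRb$, we say that $b$ \emph{dominates} $a$. We put
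\[
\Dom(P)=\{Z\subseteq B:\forall a\in A\;\exists b\in Z\;(aRb)\}.
\]
The \emph{product} $P\otimes P'$ of $P$ and $P'=(A',B',R')$ is the relation between $A\times A'$ and $B\times B'$ in which $(b,b')$ dominates $(a,a')$ if and only if $aRb$ and $a'R'b'$.
\end{defin}

From now on $P=(A,B,R)$ and $Q=(C,D,T)$ are relations. A prime or an index on $P$ or $Q$ is inherited by its three components.

\begin{defin}
In the game $\G(P,Q)$, ONE plays $a_n\in A$ and TWO answers with $b_n\in B$ such that $a_nRb_n$. ONE wins exactly when $\{b_n:n\in\omega\}\in\Dom(Q)$.
\end{defin}

\begin{example}\label{top}
Let $(X,\tau)$ be a nonempty space and $P=Q=(X,\tau,\in)$. Then $\Dom(P)$ consists of the open covers of $X$, and $\G(P,Q)$ is the point-open game. Singleton selections give the Rothberger property and game, and finite selections give the Menger property and game. The product of two such relations describes the covers of the product space by open rectangles.
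\end{example}

The next lemma is one half of Galvin's duality theorem; see also \cite[Theorem 3.10]{ds}. We repeat the standard argument.

\begin{lemma}[Galvin \cite{galvin}]\label{dual}
ONE has a winning strategy in $\G(P,Q)$ if and only if TWO has a winning strategy in $\Gone(\Dom(P),\Dom(Q))$.
\end{lemma}

\begin{proof}
If $\sigma$ is winning for ONE in $\G(P,Q)$, then TWO wins the other game by choosing $b_n\in Z_n$ that dominates $\sigma(b_0,\dots,b_{n-1})$.

Conversely, let $\varphi$ be winning for TWO in $\Gone(\Dom(P),\Dom(Q))$. For each $p\in{}^{<\omega}\Dom(P)$, let
\[
N_p=\{\varphi(p^\frown(Z)):Z\in\Dom(P)\}.
\]
Every member of $\Dom(P)$ meets $N_p$, so $B\setminus N_p\notin\Dom(P)$. Thus some $a_p\in A$ is dominated only by elements of $N_p$. Starting from $p=\emptyset$, ONE plays $a_p$, writes TWO's answer as $\varphi(p^\frown(Z))$, replaces $p$ with $p^\frown(Z)$, and repeats. TWO's answers are those of a play according to $\varphi$, so they form a member of $\Dom(Q)$.
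\end{proof}

\section{Simultaneous games}

We regard a strategy for ONE in $\G(P,Q)$ as a function $\sigma:{}^{<\omega}B\to A$, giving it the value $\sigma(\emptyset)$ at the sequences that cannot occur when ONE follows it. For $W\subseteq B$, let
\[
\sigma\langle W\rangle=\{\sigma(s):s\in{}^{<\omega}W\}.
\]
This set is nonempty, and it is countable if $W$ is.

\begin{lemma}[cf.\ {\cite[Theorem 1.6]{dkz}}]\label{key}
Let $\sigma$ be a winning strategy for ONE in $\G(P,Q)$. For all $W\subseteq B$ and $c\in C$, there is $a\in\sigma\langle W\rangle$ such that
\[
\forall b\in W\;(aRb\rightarrow cTb).
\]
\end{lemma}

\begin{proof}
Otherwise TWO can answer each move from $\sigma\langle W\rangle$ with an element of $W$ that does not dominate $c$. As long as he does so, the moves prescribed by $\sigma$ stay in $\sigma\langle W\rangle$. He can therefore do so forever, and this defeats $\sigma$.
\end{proof}

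We shall use the following game only for $m=1$ and $m=2$.

\begin{defin}
Let $(P_i,Q_i)$, $i<m$, be finitely many pairs of relations. In inning $n$ of their \emph{joint game}, ONE plays $(a^i_n)_{i<m}\in\prod_{i<m}A_i$, and TWO answers with countable sets
\[
E^i_n\subseteq\{b\in B_i:a^i_nR_ib\}\qquad(i<m).
\]
ONE wins if $E^i_n\subseteq D_i$ for all $i$ and $n$, and
\begin{equation}
\forall(c^i)_{i<m}\in\prod_{i<m}C_i\;\;\exists n\in\omega\;\;\forall i<m\;\;\forall b\in E^i_n\;(c^iT_ib).\tag{$*$}
\end{equation}
\end{defin}

\begin{prop}\label{joint}
If ONE has a winning strategy $\sigma_i$ in $\G(P_i,Q_i)$ for each $i<m$, then she has a winning strategy in the joint game.
\end{prop}

\begin{proof}
At the start of inning $n$, ONE knows the countable sets $W^i_n=\bigcup_{l<n}E^i_l$. She enumerates $\prod_{i<m}\sigma_i\langle W^i_n\rangle$ as $\{x_{n,k}:k\in\omega\}$ and plays $x_{j,k}$, where $n+1=2^j(2k+1)$. This move is defined because $j\le n$.

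Let $W^i=\bigcup_{n\in\omega}W^i_n$. A finite sequence from $W^i$ lies in $W^i_n$ for all large $n$, so ONE plays every element of $\prod_{i<m}\sigma_i\langle W^i\rangle$ in some inning. Given $(c^i)_{i<m}$, apply Lemma \ref{key} to $\sigma_i$, $W^i$ and $c^i$ to get $a^i\in\sigma_i\langle W^i\rangle$. An inning in which ONE plays $(a^i)_{i<m}$ witnesses $(*)$.

Finally, each $b\in E^i_n$ dominates a value of $\sigma_i$. Hence $b$ occurs in some play according to $\sigma_i$, and $b\in D_i$ because ONE wins that play.
\end{proof}

\section{Singleton selections in products}

By Lemma \ref{dual}, the statement ``ONE has a winning strategy in $\G$'' may be replaced throughout the next theorem by the corresponding statement about TWO and $\Gone$. The theorem thus covers both Proposition 4.4 and Proposition 4.5 of \cite{ds}.

\begin{thm}[Dias--Scheepers \cite{ds}]\label{single}
Let $P$, $Q$, $P'$ and $Q'$ be relations, and assume that ONE has a winning strategy in $\G(P',Q')$. Then each of the following properties passes from the pair $(P,Q)$ to the pair $(P\otimes P',Q\otimes Q')$:
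\begin{itemize}
\item[$(a)$] $(\Dom(P),\Dom(Q))$-Lindel\"of;
\item[$(b)$] $\Sone(\Dom(P),\Dom(Q))$;
\item[$(c)$] ONE has a winning strategy in $\G(P,Q)$.
\end{itemize}
\end{thm}

\begin{proof}
For $Z\in\Dom(P\otimes P')$ and $a'\in A'$, put $Z|a'=\{(b,b')\in Z:a'R'b'\}$. Since every pair $(a,a')$ is dominated by an element of $Z$, we have $\pi[Z|a']\in\Dom(P)$. In $(a)$ and $(b)$, we let ONE follow a winning strategy in the joint game of the single pair $(P',Q')$.

$(a)$ Let $Z\in\Dom(P\otimes P')$. When ONE plays $a'_n$, choose a countable $Y_n\subseteq Z|a'_n$ with $\pi[Y_n]\in\Dom(Q)$, and answer with $\pi'[Y_n]$.

The countable set $Y=\bigcup_{n\in\omega}Y_n$ is included in $D\times D'$. Given $(c,c')\in C\times C'$, by $(*)$ there is $n$ such that \emph{every} pair in $Y_n$ dominates $c'$ in its second coordinate. \emph{Some} pair in $Y_n$ dominates $c$ in its first coordinate, and this pair dominates $(c,c')$. So $Y\in\Dom(Q\otimes Q')$.

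$(b)$ Index the given members of $\Dom(P\otimes P')$ as $Z_{n,k}$, with $n,k\in\omega$. When ONE plays $a'_n$, apply $\Sone$ to the sets $\pi[Z_{n,k}|a'_n]$, $k\in\omega$. This yields $z_{n,k}\in Z_{n,k}|a'_n$ such that $Y_n=\{z_{n,k}:k\in\omega\}$ satisfies $\pi[Y_n]\in\Dom(Q)$. Answer with $\pi'[Y_n]$. The preceding paragraph shows that $\{z_{n,k}:n,k\in\omega\}\in\Dom(Q\otimes Q')$.

$(c)$ ONE follows a winning strategy in the joint game of $(P,Q)$ and $(P',Q')$, reading each answer $(b,b')$ of TWO as the two sets $\{b\}$ and $\{b'\}$. The winning condition of that game says precisely that TWO's answers form a member of $\Dom(Q\otimes Q')$.
\end{proof}

\section{Finite selections in products}

To apply Proposition \ref{joint} to finite selections, we treat a finite set as a single answer. The construction is in the spirit of the general duality studied by Clontz \cite{clontz}.

\begin{defin}
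A family $\mathcal F\subseteq[B]^{<\aleph_0}$ is \emph{unavoidable} for $P$ if every member of $\Dom(P)$ has a subset in $\mathcal F$. With $\mathfrak U$ the set of all such families, let
\[
P_*=(\mathfrak U,[B]^{<\aleph_0},\ni)\qquad\text{and}\qquad Q_+=(C,[D]^{<\aleph_0},T_+),
\]
where $cT_+F\leftrightarrow\exists d\in F\;(cTd)$.
\end{defin}

Both triples are relations; for $P_*$, note that $[B]^{<\aleph_0}\in\mathfrak U$, and that $\emptyset\notin\mathfrak U$ since $B\in\Dom(P)$.

\begin{lemma}\label{dualfin}
If TWO has a winning strategy $\varphi$ in $\Gfin(\Dom(P),\Dom(Q))$, then ONE has a winning strategy in $\G(P_*,Q_+)$.
\end{lemma}

\begin{proof}
For each $p\in{}^{<\omega}\Dom(P)$, the family $N_p=\{\varphi(p^\frown(Z)):Z\in\Dom(P)\}$ is unavoidable. ONE plays $N_p$ itself and updates $p$ as in Lemma \ref{dual}. TWO's answers are those of a play according to $\varphi$, so their union belongs to $\Dom(Q)$.
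\end{proof}

For the rest of this section we make the assumptions of \cite[Proposition 5.3]{ds}: $B=D$, and $\preceq$ is a partial order on $B$ that is
\begin{itemize}
\item[$\cdot$] \emph{downwards $P$-compatible}: if $aRb_1$ and $aRb_2$, then $aRb$ for some $b$ with $b\preceq b_1$ and $b\preceq b_2$;
\item[$\cdot$] \emph{upwards $Q$-compatible}: if $cTb$ and $b\preceq e$, then $cTe$.
\end{itemize}
Call a finite set $G\subseteq B\times B'$ a \emph{tube over} $b\in B$ if $b\preceq e$ for all $e\in\pi[G]$. The next statement is the usual tube lemma, with an unavoidable family in place of a compact set.

\begin{lemma}\label{tube}
Let $Z\in\Dom(P\otimes P')$, and let $\mathcal F'$ be unavoidable for $P'$. Then the set
\[
Z/\mathcal F'=\{b\in B:\text{there is a tube $G\subseteq Z$ over $b$ with }\pi'[G]\in\mathcal F'\}
\]
belongs to $\Dom(P)$.
\end{lemma}

\begin{proof}
Let $a\in A$ and $Z_a=\{(e,b')\in Z:aRe\}$. Since $\pi'[Z_a]\in\Dom(P')$, there is a finite $G\subseteq Z_a$ with $\pi'[G]\in\mathcal F'$. Downward compatibility, applied finitely many times, gives a lower bound $b$ of $\pi[G]$ with $aRb$. Then $b\in Z/\mathcal F'$.
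\end{proof}

For each $Z$, $\mathcal F'$ and $b\in Z/\mathcal F'$ we fix such a tube and call it the \emph{tube of $b$}.

\begin{thm}[Dias--Scheepers \cite{ds}]\label{finite}
Let $P$, $Q$ and $\preceq$ be as above, and let $P'$ and $Q'$ be relations such that TWO has a winning strategy in $\Gfin(\Dom(P'),\Dom(Q'))$. Then each of the following properties passes from $(P,Q)$ to $(P\otimes P',Q\otimes Q')$:
\begin{itemize}
\item[$(a)$] $(\Dom(P),\Dom(Q))$-Lindel\"of;
\item[$(b)$] $\Sfin(\Dom(P),\Dom(Q))$;
\item[$(c)$] TWO has a winning strategy in $\Gfin(\Dom(P),\Dom(Q))$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{dualfin} and Proposition \ref{joint}, we may let ONE follow a winning strategy in a joint game: that of $(P'_*,Q'_+)$ for $(a)$ and $(b)$, and that of $(P_*,Q_+)$ and $(P'_*,Q'_+)$ for $(c)$. Let $\mathcal F'_n$ be her move for $(P'_*,Q'_+)$ in inning $n$. We choose a countable family $\mathcal G_n$ of tubes as follows, and answer $\mathcal F'_n$ with $\{\pi'[G]:G\in\mathcal G_n\}\subseteq\mathcal F'_n$.

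$(a)$ Given $Z\in\Dom(P\otimes P')$, take a countable $H\subseteq Z/\mathcal F'_n$ with $H\in\Dom(Q)$. Let $\mathcal G_n$ consist of the tubes of the elements of $H$.

$(b)$ Given $Z_{n,k}\in\Dom(P\otimes P')$ for $n,k\in\omega$, take finite sets $H_k\subseteq Z_{n,k}/\mathcal F'_n$ with $\bigcup_{k\in\omega}H_k\in\Dom(Q)$. Select from $Z_{n,k}$ the union of the tubes of the elements of $H_k$. Let $\mathcal G_n$ consist of all these tubes, for $k\in\omega$.

$(c)$ Let $Z_n$ be the opponent's move in inning $n$ of the game $\Gfin$ on the product, and let $\mathcal F_n$ be ONE's move for $(P_*,Q_+)$ in the joint game. Take $H\in\mathcal F_n$ with $H\subseteq Z_n/\mathcal F'_n$, and answer $\mathcal F_n$ with $\{H\}$. Let $\mathcal G_n$ consist of the tubes of the elements of $H$. TWO's reply to $Z_n$ is the finite set $\bigcup\mathcal G_n$.

In all three cases it remains to show that $Y=\bigcup_{n\in\omega}\bigcup\mathcal G_n$ is in $\Dom(Q\otimes Q')$. As ONE wins the joint game, $Y\subseteq B\times D'=D\times D'$. Let $(c,c')\in C\times C'$, and let $n$ be given by $(*)$, applied to $c'$ in $(a)$ and $(b)$ and to $(c,c')$ in $(c)$. Some $G\in\mathcal G_n$ is a tube over an element $b$ with $cTb$: this holds by construction in $(a)$ and $(b)$, and by $(*)$ in $(c)$. By $(*)$, there is $(e,b')\in G$ with $c'T'b'$. Since $b\preceq e$, we also have $cTe$, so $(e,b')$ dominates $(c,c')$.
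\end{proof}

We record the best-known instances of the two theorems.

\begin{corol}[see \cite{ds}]
If TWO has a winning strategy in the Rothberger (respectively, Menger) game on a space $X$, then $X$ is productively Lindel\"of and productively Rothberger (respectively, Menger). For either game, the class of such spaces is closed under finite products.
\end{corol}

\begin{proof}
Use the relations of Example \ref{top} in Theorems \ref{single} and \ref{finite}, with $\preceq$ the inclusion of open sets. For these properties it suffices to consider covers by open rectangles.
\end{proof}

\section{Remarks}

\paragraph{A}
Problem 9.1 of \cite{ds} asks whether the property ``ONE has no winning strategy in $\Gone(\Dom(P),\Dom(Q))$'' can be added to the list in Theorem \ref{single}. It cannot, even for $P'=Q'=(2,2,=)$, where ONE wins $\G(P',Q')$ by playing $0$ and then $1$. We combine the classical use of Bernstein sets against strategies with the familiar device of forcing TWO along a branch of a tree (see e.g.\ \cite[Section 4]{meza}).

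\begin{prop}\label{counter}
Let $P'=Q'=(2,2,=)$. There are relations $P$ and $Q$ such that ONE has a winning strategy in $\Gone(\Dom(P\otimes P'),\Dom(Q\otimes Q'))$ but not in $\Gone(\Dom(P),\Dom(Q))$.
\end{prop}

\begin{proof}
Let $C={}^\omega(2\times2)$, and let $\chi:C\to2$ be the characteristic function of a Bernstein set, so that $\chi$ is not constant on any copy of the Cantor set. Let $B={}^{<\omega}(2\times2)\setminus\{\emptyset\}$. For $t\in B\cup\{\emptyset\}$ and $i<2$, let $Z(t,i)$ consist of the two sequences obtained by appending $(i,0)$ or $(i,1)$ to $t$; we say that these have \emph{color} $i$.

Let $P=(A,B,\ni)$, where $A$ is the family of subsets of $B$ that meet every $Z(t,i)$. A set $Z\subseteq B$ is in $\Dom(P)$ if and only if $B\setminus Z\notin A$, that is, if and only if $Z$ includes some $Z(t,i)$. For $x\in C$, let $M_x$ be the set of nonempty finite initial segments of $x$ that have color $\chi(x)$. Let $Q=(C,B,T)$, where $xTb\leftrightarrow b\notin M_x$. Thus a subset of $B$ fails to be in $\Dom(Q)$ if and only if it is included in some $M_x$.

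In the product game, ONE starts with $t=\emptyset$ and plays $\{(b,i):i<2,\ b\in Z(t,i)\}$. When TWO picks $(b,i)$, she replaces $t$ with $b$ and repeats. The successive values of $t$ determine a branch $x\in C$. If TWO ever picks a pair $(b,\chi(x))$, then $b\in M_x$. So $(x,\chi(x))$ is never dominated, and ONE wins.

Suppose that ONE has a winning strategy in $\Gone(\Dom(P),\Dom(Q))$. Shrinking her moves, we may assume that they all have the form $Z(t,j)$; let $i$ be the color of the elements of her first move. In every play, TWO's picks lie in some $M_x$, so they are pairwise comparable. Hence, when ONE plays $Z(t,j)$, each earlier pick is comparable with both elements of $Z(t,j)$, and is therefore an initial segment of $t$. It follows that the picks increase strictly, that their union is $x$, and that $\chi(x)=i$. TWO has two incomparable options in each inning, so the branches $x$ obtained from all plays form a copy of the Cantor set. This contradicts the choice of $\chi$.
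\end{proof}

\paragraph{B}
Proposition \ref{counter} concerns singleton selections for abstract relations. It does not settle the analogous questions for finite selections with a compatible order and for dense subsets of topological spaces \cite[Problems 9.2 and 9.3]{ds}.

\end{document}
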